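\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Approximate Distance Oracles with Simpler Fast Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with $n$ vertices, $m$ edges, and non-negative edge weights, and let $k\geq 1$ be an integer.
Wulff-Nilsen proved that $O(\sqrt k\,m + kn^{1+c/\sqrt k})$ expected time, for an absolute constant $c$, suffices to build a distance oracle for $G$ with stretch $2k-1$, size $O(kn^{1+1/k})$, and query time $O(k)$.
We give a simpler proof. Earlier proofs sparsify $G$ in two ways, with the spanner algorithm of Baswana and Sen and with a lemma of Baswana and Kavitha.
We replace both by a single rule, which moves one end of each edge to a Thorup-Zwick pivot. The rule is analyzed with the two lemmas that the Thorup-Zwick oracle needs anyway.
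The proof assumes nothing beyond Dijkstra's algorithm and hashing. It gives $c = 4\sqrt 2$ for all $k$, and $c$ arbitrarily close to $2\sqrt 2$ for large $k$.
\end{abstract}

\section{Introduction}\label{sec:Intro}
Suppose that many distance queries have to be answered in one large graph. Searching the graph anew for each query is slow, and a table of all the answers takes quadratic space. If some error is tolerated, both costs can be avoided, and the question becomes how quickly a suitable data structure can be built.

\subsection{Approximate distances}
An estimate of a distance $d$ has \emph{stretch} $\delta$ if it lies between $d$ and $\delta d$. For undirected graphs with non-negative edge weights, Thorup and Zwick~\cite{TZ} gave a \emph{distance oracle} of size $O(kn^{1+1/k})$ that returns estimates of stretch $2k-1$ in $O(k)$ time. Under a girth conjecture of Erd\H{o}s, this size is essentially the best possible. Their preprocessing takes $O(kmn^{1/k})$ expected time, which is superlinear in $m$ for every fixed $k$.

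Wulff-Nilsen~\cite{WN} obtained the same size, stretch, and query time after $O(\sqrt k\,m + kn^{1+c/\sqrt k})$ preprocessing. For fixed $k$, this is linear as soon as $m = \Omega(n^{1+c/\sqrt k})$. His analysis gives $c = 9+3\sqrt{13}$ in general and $c$ close to $2\sqrt 6$ for large $k$. Kadria and Roditty~\cite{KR} lowered the constant to $2\sqrt 2$ by means of a hierarchy of about $\log\log n$ oracles, paying a factor of $\log\log n$ in preprocessing and query time.

Both proofs sample a set of vertices and then sparsify the graph twice. Pairs that are closer to each other than to the sample are served by a subgraph due to Baswana and Kavitha~\cite{BK}, which preserves their distances exactly. The other pairs are served by a spanner, computed with the clustering algorithm of Baswana and Sen~\cite{BS}. Oracles are built on these graphs, and the sampling rate, the stretch of the spanner, and the stretch of the oracle on the spanner are then balanced against each other.

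\subsection{Contributions of this paper}
We prove the main theorem of~\cite{WN}, for every $k\geq 1$, with no spanner algorithm, no Baswana-Kavitha lemma, and no balancing of separate parameters.

The idea is the following. The expensive part of the Thorup-Zwick oracle is computing the \emph{bunches}, whereas the \emph{pivots} cost only one run of Dijkstra's algorithm per level. A query uses the bunches to find a pivot of one vertex that lies in the bunch of the other. But if the two vertices are the ends of an edge, we already have an upper bound on their distance, and with it we can name such a pivot without seeing any bunch. We move the edge to that pivot. Every edge now joins a vertex to a member of its own bunch, so few distinct edges remain.

The resulting graph does the work of both earlier sparsifications. It approximates all distances, and it is exact for pairs that are closer to each other than to the first sampled set. We label it twice by the method of Thorup and Zwick, and a query returns the smaller of two estimates. A single integer $t\approx\sqrt{k/2}$ fixes the sampling rate and both stretch factors.

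Table~\ref{tab:Proofs} compares the proofs. Section~\ref{sec:Prelim} proves everything that we use from~\cite{TZ}, so a reader who knows that paper needs only the statements there.

\begin{table}[ht]
\caption{Proofs of the $\sqrt k\,m + kn^{1+c/\sqrt k}$ preprocessing bound. All three use the ideas of~\cite{TZ}.}\label{tab:Proofs}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Further ingredients & Query time & $c$ for large $k$ & Reference\\
\hline
spanner~\cite{BS}, subgraph~\cite{BK} & $O(k)$ & $2\sqrt 6 + o(1)$ & \cite{WN}\\
\hline
the same, and a hierarchy of oracles & $O(k\log\log n)$ & $2\sqrt 2$ & \cite{KR}\\
\hline
Lemma~\ref{Lem:Emulator} & $O(k)$ & $2\sqrt 2 + o(1)$ & this paper\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Related work}
Several ideas below are borrowed. Taking the smaller of two estimates, and storing the data for the second one only at sampled vertices, is Wulff-Nilsen's plan~\cite{WN}. Oracles restricted to a vertex subset go back to Roditty, Thorup, and Zwick~\cite{RTZ}. Kadria and Roditty~\cite{KR} add an edge from each vertex to its nearest sample, as we do, and Lemma~\ref{Lem:Emulator}(b) is the counterpart of their form of the Baswana-Kavitha lemma.

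Our rule for moving edges has close relatives. Baswana and Sen~\cite{BS} keep one edge from a vertex to each of certain adjacent clusters, which they grow round by round. Kadria, Roditty, and Vassilevska Williams~\cite{KRV} look inside that algorithm and use the round in which an edge is removed much as we use the level of an edge. The emulators of Thorup and Zwick~\cite{TZ2} also join vertices to pivots and to bunch members, with exact distances as weights. What we add is the observation that a suitable graph can be read off directly from the pivots, and that this one graph suffices for the theorem.

Section~\ref{sec:Prelim} contains notation and the tools of Thorup and Zwick. We build the sparse graph in Section~\ref{sec:Emulator} and the oracle in Section~\ref{sec:Oracle}, and we close with some remarks in Section~\ref{sec:Concl}.

\section{Definitions, Notation, and Toolbox}\label{sec:Prelim}
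Let $G = (V,E)$ be undirected, with non-negative edge weights and distance function $d_G$. Since components can be treated separately, we take $G$ to be connected and $n\geq 2$. Size is counted in words. We use Dijkstra's algorithm with Fibonacci heaps~\cite{FT}, which takes $O(m+n\log n)$ time. We also use static hash tables~\cite{FKS}, which have linear size, linear expected construction time, and constant look-up time. The definitions and arguments in the rest of this section are those of~\cite{TZ}.

For an integer $t\geq 1$, a \emph{$t$-hierarchy} is a random chain $V = A_0\supseteq A_1\supseteq\dots\supseteq A_t = \emptyset$ in which, for $0<i<t$, each vertex of $A_{i-1}$ enters $A_i$ independently with probability $n^{-1/t}$. The \emph{pivot} $p_i(v)$ is a vertex of $A_i$ closest to $v$, with $p_0(v) = v$, and we write $h_i(v) = d_G(v,p_i(v))$. If $A_i$ is empty, there is no pivot and $h_i(v) = \infty$. Running Dijkstra's algorithm from all of $A_i$ at once, for each $i$, gives all pivots and all values $h_i(v)$ in $O(t(m+n\log n))$ time. The \emph{bunch} of $v$ is
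\[
  B(v) = \bigcup_{i=0}^{t-1}\{z\in A_i : d_G(v,z) < h_{i+1}(v)\}.
\]

\begin{Lem}\label{Lem:Bunch}
For every vertex $v$, the expected size of $B(v)$ is at most $tn^{1/t}$.
\end{Lem}
\begin{proof}
For $i<t-1$, fix $A_i$ and list it in order of distance from $v$. The vertices in term $i$ of the union all precede the first member of $A_{i+1}$, so their expected number is at most $n^{1/t}$. The last term is $A_{t-1}$, whose expected size is $n^{1/t}$.
\end{proof}

Given vertices $x,y$ and a number $w\geq d_G(x,y)$, define the \emph{level} of $(x,y,w)$ to be the smallest $i\geq 0$ such that
\[
  \max\{h_{i+1}(x),h_{i+1}(y)\} > (i+1)w.
\]
The level is at most $t-1$, because $h_t = \infty$.

\begin{Lem}\label{Lem:Level}
Let $(x,y,w)$ have level $i$, and name $x$ and $y$ so that $h_{i+1}(x) > (i+1)w$. Then $h_i(y)\leq iw$ and $p_i(y)\in B(x)$.
\end{Lem}
\begin{proof}
The first claim is trivial for $i = 0$ and otherwise follows from the minimality of $i$. Hence $p_i(y)$ exists, and $d_G(x,p_i(y))\leq w+iw < h_{i+1}(x)$.
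\end{proof}

Taking $w$ to be the distance between two query vertices gives the Thorup-Zwick oracle, which we state in terms of labels.

\begin{Lem}\label{Lem:Labels}
For any integer $t\geq 1$, in $O(tn^{1/t}(m+n\log n))$ expected time we can give each vertex a label of expected size $O(tn^{1/t})$ such that an estimate of $d_G(u,v)$ of stretch $2t-1$ can be found in $O(t)$ time from the labels of $u$ and $v$ alone.
\end{Lem}
\begin{proof}
Draw a $t$-hierarchy. The label of $v$ holds all $p_i(v)$ and $h_i(v)$, and a hash table of $B(v)$ with the distances from $v$. Lemma~\ref{Lem:Bunch} bounds its size. The estimate is the minimum of $d_G(x,p_i(y)) + h_i(y)$ over all $i<t$ and both orders $(x,y)$ of $u,v$ for which $p_i(y)\in B(x)$. Each candidate is at least $w = d_G(u,v)$. By Lemma~\ref{Lem:Level}, one of them is at most $w + 2h_i(y)\leq(2t-1)w$.

It remains to compute the bunches. A vertex $z\in A_i\setminus A_{i+1}$ is in $B(v)$ exactly when $d_G(v,z) < h_{i+1}(v)$. If this holds for $v$, it holds for every $v'$ on a shortest path from $z$ to $v$, since
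\[
  d_G(v',z) = d_G(v,z) - d_G(v,v') < h_{i+1}(v) - d_G(v,v')\leq h_{i+1}(v').
\]
So run Dijkstra's algorithm from $z$, accepting a tentative distance for a vertex $v$ only if it is below $h_{i+1}(v)$. This visits exactly the vertices $v$ with $z\in B(v)$ and finds their distances from $z$. Over all $z$, the time is $O(n + \sum_v|B(v)|(\deg(v)+\log n))$, and Lemma~\ref{Lem:Bunch} gives the stated bound.
\end{proof}

\section{A Sparse Emulator}\label{sec:Emulator}
We now use Lemma~\ref{Lem:Level} a second time, with $w$ the weight of an edge. Draw a $t$-hierarchy for $G$ and compute the pivots, but not the bunches. Form a weighted graph $H$ on $V$ as follows.
\begin{itemize}
\item Join every vertex $v$ to each of its pivots $p_i(v)$ by an edge of weight $h_i(v)$.
\item For every edge $(x,y)$ of $G$, of weight $w$, find the level $i$ of $(x,y,w)$ and name the ends as in Lemma~\ref{Lem:Level}. Join $x$ to $p_i(y)$ by an edge of weight $w+h_i(y)$.
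\end{itemize}
Discard loops, and keep only the lightest edge between any two vertices.

\begin{Lem}\label{Lem:Emulator}
The graph $H$ can be built in $O(t(m+n\log n))$ time, and its expected number of edges is at most $2tn^{1+1/t}$. For all vertices $u$ and $v$, with $d = d_G(u,v)$,
\begin{enumerate}
\item[(a)] $d\leq d_H(u,v)\leq(2t-1)d$, and
\item[(b)] if $d_H(u,v) > d$, then $h_1(u)\leq d$ and $h_1(v)\leq d$.
\end{enumerate}
\end{Lem}
\begin{proof}
Once the pivots are known, each level is found in $O(t)$ time, and parallel edges are removed by radix sorting on their ends. There are at most $tn$ edges of the first kind. By Lemma~\ref{Lem:Level}, an edge of the second kind joins a vertex $x$ to a member of $B(x)$. By Lemma~\ref{Lem:Bunch}, the expected number of such pairs is at most $tn^{1+1/t}$.

Each edge of $H$ has the weight of a walk in $G$ between its ends, so $d_H\geq d_G$. For an edge $(x,y)$ of $G$ with weight $w$ and level $i$, going through $p_i(y)$ gives
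\begin{equation}\label{eq:Edge}
  d_H(x,y)\leq w+2h_i(y)\leq(2i+1)w.
\end{equation}
Summing this along a shortest path $P$ from $u$ to $v$ in $G$ proves (a).

If $d_H(u,v) > d$, then by~(\ref{eq:Edge}) some edge of $P$, of weight $w$ say, has positive level. This means that $h_1\leq w$ at both of its ends. The part of $P$ from $u$ to the nearer end has length at most $d-w$, so $h_1(u)\leq d$. The same argument applies to $v$.
\end{proof}

\section{Near-Linear Time Oracle}\label{sec:Oracle}
Given $k\geq 1$, let $t$ be the smallest positive integer with $2(t+1)^2\geq k$. Then $t\leq\sqrt k$, and
\begin{equation}\label{eq:t}
  2t^2\leq k-1\quad\mbox{if } t\geq 2.
\end{equation}
Let $j\in\{1,\dots,k\}$ minimize $jn^{1/j}$. (The reader may think of $j = k$, which is the minimizer whenever $k\leq\ln n$.)

\subsection{Preprocessing}
Draw a $t$-hierarchy for $G$ and build $H$. From now on, $A_1$, $p_1$, and $h_1$ refer to this hierarchy. Apply Lemma~\ref{Lem:Labels} to $H$ twice, each time with fresh randomness. Parameter $j$ gives the \emph{small} labels and parameter $t$ gives the \emph{large} labels. Store the small label of every vertex $v$ together with $p_1(v)$ and $h_1(v)$. Store the large labels only for the vertices of $A_1$, and discard everything else.

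\subsection{Answering a distance query}
Given $u$ and $v$, let $\tilde d_1$ be the estimate from their small labels. Let $\tilde d_2$ be $h_1(u)+h_1(v)$ plus the estimate from the large labels of $p_1(u)$ and $p_1(v)$, or $\infty$ if $A_1$ is empty. Return $\min\{\tilde d_1,\tilde d_2\}$. This takes $O(j+t) = O(k)$ time.

\subsection{Bounding stretch}
Put $d = d_G(u,v)$. Both estimates are at least $d$, by $d_H\geq d_G$ and the triangle inequality. If $d_H(u,v) = d$, then $\tilde d_1\leq(2j-1)d\leq(2k-1)d$.

Otherwise, Lemma~\ref{Lem:Emulator}(b) gives $h_1(u),h_1(v)\leq d$. In particular, $A_1$ is non-empty, so $t\geq 2$. The edges to the pivots and Lemma~\ref{Lem:Emulator}(a) show that
\[
  d_H(p_1(u),p_1(v))\leq h_1(u)+d_H(u,v)+h_1(v)\leq(2t+1)d.
\]
Together with~(\ref{eq:t}), this gives
\[
  \tilde d_2\leq 2d+(2t-1)(2t+1)d = (4t^2+1)d\leq(2k-1)d.
\]

\subsection{Size and running time}
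The small labels have expected total size $O(jn^{1+1/j})$, which is $O(kn^{1+1/k})$ by the choice of $j$. Whatever the hierarchy for $G$ is, each large label has expected size $O(tn^{1/t})$. The expected size of $A_1$ is at most $n^{1-1/t}$, so the large labels that we store take $O(tn)$ expected space.

The choice of $j$ also gives $jn^{1/j}\leq tn^{1/t}$. Hence, given $H$, each labeling takes $O(tn^{1/t}(|E(H)|+n\log n))$ expected time. By Lemma~\ref{Lem:Emulator} and the inequality $\ln n\leq tn^{1/t}$, building $H$ and both labelings takes expected time
\[
  O(tm+t^2n^{1+2/t}).
\]
If the oracle exceeds twice the bound on its expected size, we start again. By Markov's inequality, the expected number of attempts is at most two. Finally, $t\leq\sqrt k\leq\sqrt 2\,(t+1)$, so $t^2\leq k$ and
\begin{equation}\label{eq:c}
  \frac 2t\leq\Big(1+\frac 1t\Big)\frac{2\sqrt 2}{\sqrt k}\leq\frac{4\sqrt 2}{\sqrt k}.
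\end{equation}
We have proved the main theorem of~\cite{WN}.

\begin{theorem}\label{Thm:Main}
For every integer $k\geq 1$ and every undirected graph with $n$ vertices, $m$ edges, and non-negative edge weights, a distance oracle with stretch $2k-1$, size $O(kn^{1+1/k})$, and query time $O(k)$ can be built in $O(\sqrt k\,m+kn^{1+c/\sqrt k})$ expected time, where $c = 4\sqrt 2$.
\end{theorem}

Only the preprocessing time is random; the bounds on stretch, size, and query time always hold. Since $t$ grows with $k$, the first inequality in~(\ref{eq:c}) shows that any $c > 2\sqrt 2$ works for all sufficiently large $k$.

\section{Concluding Remarks}\label{sec:Concl}
We have derived Wulff-Nilsen's near-linear preprocessing bound from the two basic facts about a Thorup-Zwick hierarchy, Lemmas~\ref{Lem:Bunch} and~\ref{Lem:Level}. Applied to query pairs they give the labels, and applied to edges they give the sparse graph on which the labels are computed. We have not revisited the separate constructions of~\cite{WN,KR} that are faster for small $k$.

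The square root in the exponent comes from multiplying the stretch of $H$ by the stretch of the large labels. Can this product be avoided, so that $O(km+kn^{1+c/k})$ preprocessing time suffices?

\end{document}
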